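\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{lemb}{Lemma B}
\newtheorem*{lemw}{Lemma W}
\newtheorem*{thmri}{Theorem RI}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\AP}{\operatorname{AP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title{On arithmetic progressions of badly approximable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification 2020: 11J70, 11K55, 11B25, 11N36.}

\begin{document}

\begin{abstract}
Let $F_n$ be the set of irrationals in the unit interval whose partial
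quotients are at most $n$. Up to constants, the longest arithmetic
progression in $F_n$ is known to have between $n/\log n$ and $n^2$ terms,
and a dimension count predicts that the true order is $n$. We show that this
prediction is false: $F_n$ contains progressions with
$n(\log n)^{1/2-o(1)}$ terms. Moreover, their common differences fill a set
of Hausdorff dimension at least $1/2-o(1)$. We also lower the upper bound to
$n^{38/21+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write an irrational $x\in(0,1)$ as a continued fraction
$[0;a_1,a_2,\dots]$. It is badly approximable precisely when the $a_i$ are
bounded; that is, when it belongs to one of the Cantor sets
\[
 F_n:=\{[0;a_1,a_2,\dots] : 1\le a_i\le n \ \ \forall\ i\in\mathbb N\}.
\]
Let $\norm{\,.\,}$ denote the distance to the nearest integer. The standard
inequalities for convergents show that, for $x\in(0,1)$,
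\begin{equation}\label{eq:cf}
 \inf_{q\in\mathbb N} q\norm{qx}\ge\frac1n
 \quad\Longrightarrow\quad x\in F_n \quad\Longrightarrow\quad
 \inf_{q\in\mathbb N} q\norm{qx}\ge\frac1{n+2}\,.
\end{equation}

Schmidt \cite{Sch} proved that the badly approximable numbers form a winning
set. As a consequence, they contain arithmetic progressions of every finite
length. Each such progression lies in some $F_n$, and one may ask how the
length and $n$ are related. Let $\AP(n)$ be the largest number of terms in a
non-constant arithmetic progression contained in $F_n$. The problem of
finding the growth rate of $\AP(n)$ was taken up by Broderick, Fishman \&
Simmons \cite{BFS}, who proved that
\begin{equation}\label{eq:bfs}
 \frac{n}{\log n}\ \ll\ \AP(n)\ \ll\ n^2 .
\end{equation}
Their lower bound comes from a quantitative form of Schmidt's game. Yavicoli
\cite{Yav} later extended it to arbitrary compact sets of large thickness. We
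know of no published improvement of either side of \eqref{eq:bfs}.

There is a natural candidate for the answer. By a theorem of Hensley
\cite{Hen}, the Hausdorff dimension of $F_n$ satisfies
\begin{equation}\label{eq:hensley}
 1-\dim F_n\sim\frac{6}{\pi^2 n}\,.
\end{equation}
Progressions form a two-parameter family, and each term required to lie in
$F_n$ should cost one codimension \eqref{eq:hensley}. This count suggests that
progressions cease to exist at about $\pi^2n/3$ terms; compare the heuristic
discussion in \cite{BFS}. For the middle-$\epsilon$ Cantor set, the length of
a progression is indeed bounded by a constant multiple of the reciprocal of
the codimension \cite{BFS}.

Our purpose is to show that $F_n$ behaves differently, and that the
prediction is wrong even in its order of magnitude. At the same time we
improve the upper bound in \eqref{eq:bfs} by a power of $n$.

\begin{thm}\label{thm:start}
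For any $\epsilon>0$ and all sufficiently large $n$,
\[
 \frac{n\,(\log n)^{1/2}}{(\log\log n)^4}\ \ll\ \AP(n)\ \ll_\epsilon\
 n^{38/21+\epsilon}.
\]
\end{thm}

\noindent In particular, the question of linear growth has a negative answer.

\begin{cor}
$\AP(n)/n\to\infty$ as $n\to\infty$.
\end{cor}

\noindent We do not determine the exact order of $\AP(n)$, and we do not
expect either bound in the theorem to be sharp.

The progressions that we construct consist of consecutive multiples of a
single number. Accordingly, the lower bound will be obtained from a statement
about approximation by rationals whose denominators have a divisor in a given
interval.

\section{The setup and main result}
\label{sec:setup}

For $L\in\mathbb N$, let $\cM_L$ be the set of all integers, zero included,
that have a divisor in $(L,2L]$. For $K>0$, put
\[
 \Bad_L(K):=\Big\{\xi\in\big(0,\tfrac1{2L}\big) :
 N\norm{N\xi}\ge K\ \ \forall\ N\in\cM_L\cap\mathbb N\Big\}.
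\]
Thus $\Bad_L(K)$ consists of numbers for which Dirichlet's theorem fails by a
factor $K$ when the denominators are restricted to $\cM_L$.

\begin{thm}\label{thm:main}
Let $L$ be sufficiently large and let
$K:=(\log L)^{1/2}(\log\log L)^{-4}$. Then
\[
 \dim\Bad_L(K)\ \ge\ \frac12-\frac1{\sqrt{\log L}}\,.
\]
\end{thm}

\noindent The density of $\cM_L$ is $(\log L)^{-0.086\ldots+o(1)}$; see
Erd\H{o}s \cite{Erd} and Ford \cite{For}. So $K$ is much larger than the
reciprocal of this density.

To deduce the lower bound in Theorem \ref{thm:start}, take
\[
 L:=\Big\lfloor \tfrac14\, n(\log n)^{1/2}(\log\log n)^{-4}\Big\rfloor ,
\]
so that $K\ge 2L/n$ for large $n$. If $\xi\in\Bad_L(K)$ and $L<m\le 2L$, then
$m\xi\in(0,1)$ and $q\norm{qm\xi}\ge K/m\ge 1/n$ for every $q\in\mathbb N$.
By \eqref{eq:cf},
\[
 (L+1)\xi,\ (L+2)\xi,\ \dots,\ 2L\xi\ \in F_n .
\]
The dimension count therefore fails in a strong sense. The sets $m^{-1}F_n$
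with $L<m\le 2L$ intersect in dimension at least $1/2-o(1)$, although the sum
of their codimensions tends to infinity.

Here is an outline of the proof of Theorem \ref{thm:main}. We give $\xi$
partial quotients of size nearly $L^2$. Any $N$ with $N\norm{N\xi}<K$ is then
either a small combination of two consecutive denominators of convergents, or
a multiple of one of them. We choose the partial quotients one at a time so
that all these integers avoid $\cM_L$. The general plan of keeping the good
denominators out of a prescribed set goes back at least to Harman \cite{Har},
who treated the primes.

The small combinations are handled by a sieve of large dimension. For the
multiples, each denominator must be essentially free of prime factors up to
$2L$. Sifting this far in an arbitrary interval of length $L^{2-\epsilon}$ is
beyond the linear sieve; this is the obstacle in Jacobsthal's problem
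\cite{IwJ}. We get past it by averaging over the preceding partial quotient.
The use of Kloosterman sums to treat sieve remainders, on average or after
factorising the modulus, is borrowed from the work of Hooley \cite{Hoo} and
Iwaniec \cite{IwB} on the Brun--Titchmarsh theorem.

\vspace{1ex}

The upper bound in Theorem \ref{thm:start} is a special case of the next
result, whose proof is independent of Theorem \ref{thm:main}.

\begin{thm}\label{thm:upper}
If $(a,b)$ is an exponent pair, then $\AP(n)\ll n^{1+a+b}$.
\end{thm}

\noindent The classical pair $(1/6,2/3)$ gives the exponent $11/6$.
Bourgain's pair $(13/84+\epsilon,55/84+\epsilon)$ from \cite{Bou} gives the
exponent in Theorem \ref{thm:start}.

\section{Preliminaries for Theorem \ref{thm:upper}}
\label{sec:prelim-upper}

As usual, $e(y):=\exp(2\pi i y)$. Exponent pairs are defined in
\cite[Chapter 3]{GK}. We need only the following instance of the definition.
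If $(a,b)$ is an exponent pair, $h\ge1$, $0\le\beta<1$ and $|T|\ge h^2$, then
for every interval $J\subseteq[h,2h]$,
\begin{equation}\label{eq:pair}
 \sum_{r\in\mathbb Z,\ r+\beta\in J} e\Big(\frac{T}{r+\beta}\Big)
 \ \ll\ \Big(\frac{|T|}{h^2}\Big)^{a}h^{b}.
\end{equation}
The implied constant depends only on the pair. The shift $\beta$ is permitted
by the definition when $h$ is large, and the bound is trivial when $h$ is
bounded.

To pass from a gap in a sequence to exponential sums we use
\cite[Theorem 2.2]{Bak}.

\begin{lemb}
Let $M\in\mathbb N$ and let $y_1,\dots,y_N$ be real numbers with
$\norm{y_r}\ge 1/M$ for every $r$. Then
\[
 \sum_{k=1}^{M}\Big|\sum_{r=1}^N e(ky_r)\Big|\ \ge\ \frac N6\,.
\]
\end{lemb}

\section{Proof of Theorem \ref{thm:upper}}
\label{sec:proof-upper}

Suppose that $x,x+t,\dots,x+Lt\in F_n$, where $t>0$. Set
\[
 \delta:=\frac1{n+2}\,,\qquad \ell:=Lt<1,\qquad I:=[x,x+\ell].
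\]
We may assume that $L>50/\delta$. If a fraction $p/q$ lies in $I$, then the
integer nearest to $(p/q-x)/t$ lies between $0$ and $L$. Hence \eqref{eq:cf}
gives
\begin{equation}\label{eq:avoid}
 \norm{\frac{p/q-x}{t}}\ \ge\ \frac{\delta}{tq^2}\ =\ \frac{\delta L}{\ell q^2}
 \qquad\text{whenever } p/q\in I .
\end{equation}

Let $y$ be the midpoint of $I$. Dirichlet's theorem provides a reduced
fraction $p_0/q_0$ with
\[
 q_0\le 10\,\ell^{-1/2}\qquad\text{and}\qquad
 v:=\Big|y-\frac{p_0}{q_0}\Big|\le\frac{\ell^{1/2}}{10\,q_0}\,.
\]
Since $\delta L/(\ell q_0^2)>1/2$, it follows from \eqref{eq:avoid} that
$p_0/q_0\notin I$. In other words, $v>\ell/2$.

Let $\varsigma$ be the sign of $y-p_0/q_0$. Choose integers $p_1,q_1$ with
$p_1q_0-p_0q_1=\varsigma$ and $0\le q_1<q_0$, and put $\beta:=q_1/q_0$.
Consider the fractions
\begin{equation}\label{eq:fan}
 \frac{p_1+rp_0}{q_1+rq_0}=\frac{p_0}{q_0}+\frac{\varsigma}{q_0^2(r+\beta)}
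 \qquad(r\in\mathbb N).
\end{equation}
Such a fraction lies in the half of $I$ further from $p_0/q_0$ exactly when
$r+\beta$ lies in $J:=[h,h+H]$, where
\[
 h:=\frac1{q_0^2(v+\ell/2)}\,,\qquad H:=\frac1{q_0^2v}-h=\frac{h\ell}{2v}\,.
\]
The far endpoint of $I$ belongs to $F_n$, and so $h\le1/\delta$. On using
$v>\ell/2$, we obtain
\begin{equation}\label{eq:hH}
 25\ \le\ \frac{\ell}{4q_0^2v^2}\ \le\ H\ \le\ h\ \le\ \frac1\delta\,.
\end{equation}
For $r+\beta\in J$, the denominator $q$ in \eqref{eq:fan} is at most
$1/(q_0v)$. Thus $\ell q^2\le4H$, and \eqref{eq:avoid} becomes
\[
 \norm{\frac{T}{r+\beta}+\gamma}\ \ge\ \Delta:=\frac{\delta L}{4H}
 \qquad(r+\beta\in J),
\]
where $T:=\varsigma/(q_0^2t)$ and $\gamma$ does not depend on $r$. There are
at least $H/2$ such $r$; in particular, $\Delta\le1/2$. Furthermore,
\[
 \frac{|T|}{h^2}=\frac{L}{2H}\cdot\frac{v+\ell/2}{v}\,,
\]
and this lies between $1$ and $L/H$.

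Now apply Lemma B with $M:=\lceil1/\Delta\rceil\le2/\Delta$, and bound each
sum by \eqref{eq:pair}. This yields
\[
 H\ \ll\ \sum_{k\le M}\Big(\frac{kL}{H}\Big)^ah^b
 \ \ll\ \Big(\frac{H}{\delta L}\Big)^{1+a}\Big(\frac LH\Big)^ah^b
 \ =\ \frac{H\,h^b}{\delta^{1+a}L}\,.
\]
In view of \eqref{eq:hH}, we have $L\ll\delta^{-1-a-b}$, and Theorem
\ref{thm:upper} follows.

\section{Preliminaries for Theorem \ref{thm:main}}
\label{sec:prelim-main}

From now on, $L$ is large and $K$ is as in Theorem \ref{thm:main}. Asymptotic
notation refers to $L\to\infty$ and is uniform in all other variables. Let
\[
 \eta:=10^{-3},\qquad X:=L^{2-4\eta},\qquad
 \cU:=\{(u,v)\in\mathbb Z^2: 0<|uv|\le4K\},
\]
and put
\[
 \kappa:=1+\#\,\cU,\qquad w:=2\kappa,\qquad \sigma:=2\kappa\log\log L .
\]
Let $r$ be the least even integer with $r\ge10\sigma$, and let
$z:=L^{\eta/(4r)}$. Since $\kappa\asymp K\log K$, we have
\begin{equation}\label{eq:sizes}
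 \sigma\asymp\frac{(\log L)^{1/2}}{(\log\log L)^2}
 \qquad\text{and}\qquad
 \log z\asymp(\log L)^{1/2}(\log\log L)^2 .
\end{equation}
In particular, $4K<w<z<L^{1/4}$, and $z$ exceeds any fixed power of $\log L$.

We begin with a description of the good approximations to a real number. It
is a crude form of a theorem of Worley \cite{Wor}. For an irrational
$\xi=[0;A_1,A_2,\dots]$, let $P_k/Q_k$ be its convergents, with
$(Q_{-1},P_{-1})=(0,1)$ and $(Q_0,P_0)=(1,0)$.

\begin{lem}\label{lem:worley}
Let $N\in\mathbb N$ and $P\in\mathbb Z$ satisfy $N|N\xi-P|<K$. Then there are
integers $k\ge0$, $u$ and $v$ such that $|uv|\le4K$ and
\[
 (N,P)=u\,(Q_k,P_k)+v\,(Q_{k-1},P_{k-1}).
\]
\end{lem}

\begin{proof}
For $j\ge-1$ put $c_j:=NP_j-PQ_j=Q_j(N\xi-P)-N(Q_j\xi-P_j)$. Then
$|c_j|\le KQ_j/N+N/Q_{j+1}$. Choose $k\ge0$ with
$KQ_{k-1}Q_k\le N^2<KQ_kQ_{k+1}$. The two vectors in the statement form a
basis of $\mathbb Z^2$, and the coordinates of $(N,P)$ in this basis satisfy
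$|u|=|c_{k-1}|$ and $|v|=|c_k|$. Therefore
\[
 |uv|\le\frac{K^2Q_{k-1}Q_k}{N^2}+\frac{KQ_{k-1}}{Q_{k+1}}+K
 +\frac{N^2}{Q_kQ_{k+1}}\le4K. \qedhere
\]
\end{proof}

Two sieves will be used. The first is Brun's pure sieve. By a \emph{small
class} we mean a residue class $b \bmod f$ where $f\le L^{\eta/4}$ is a product
of distinct primes not exceeding $z$. There are at most $L^{\eta/2}$ small
classes.

\begin{lem}\label{lem:brun}
Let $\cP$ be a set of primes not exceeding $z$. For each $p\in\cP$, let
$\Omega_p$ be a set of $\nu(p)\le\min(\kappa,p/2)$ residue classes modulo $p$.
Let $\cS$ be the set of integers lying in none of these classes, and let
$V:=\prod_{p\in\cP}(1-\nu(p)/p)$. Then $V\ge\exp(-2\sigma)$. Moreover, there
are functions $\theta^-\le\one_\cS\le\theta^+$ on $\mathbb Z$ such that:
\begin{itemize}
\item each is a sum, with signs, of the indicators of distinct small classes
whose moduli are composed of primes in $\cP$;
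\item each has mean value $V\big(1+O((\log L)^{-2})\big)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\sum_{p\in\cP}\nu(p)/p\le\sigma$, and $1-y\ge\exp(-2y)$ for
$0\le y\le1/2$. This gives the bound for $V$. Let $\omega(A)$ be the number of
$p\in\cP$ for which $A$ lies in a class of $\Omega_p$. Put
\[
 \theta^+:=\sum_{j\le r}(-1)^j\binom{\omega}{j},\qquad
 \theta^-:=\sum_{j\le r-1}(-1)^j\binom{\omega}{j}.
\]
Bonferroni's inequalities give $\theta^-\le\one_\cS\le\theta^+$. Since
$z^r=L^{\eta/4}$, the Chinese remainder theorem shows that both functions have
the stated form. Finally, $\one_\cS$ has mean value $V$, and the mean value of
$\theta^+-\theta^-=\binom\omega r$ is at most
\[
 \sigma^r/r!\ \le\ \exp(-13\sigma)\ \le\ V(\log L)^{-2}. \qedhere
\]
\end{proof}

The second is the linear sieve of Rosser and Iwaniec; see \cite{IwR} or
\cite[Chapters 11 and 12]{FI}. We use it with sifting variable $2+\eta$, at
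which the lower bound function is positive.

\begin{thmri}
Let $Z$ be sufficiently large and let $\cP$ be any set of primes not exceeding
$Z$. There are real numbers $\lambda_d^\pm$ with $|\lambda^\pm_d|\le1$,
supported on the squarefree $d\le Z^{2+\eta}$ composed of primes in $\cP$,
such that for every integer $N$
\[
 \sum_{d\mid N}\lambda_d^-\ \le\
 \one_{\{N\text{ has no prime factor in }\cP\}}\ \le\
 \sum_{d\mid N}\lambda_d^+ ,
\]
and such that, with absolute implied constants,
\[
 \sum_d\frac{\lambda_d^\pm}{d}\ \asymp\ \prod_{p\in\cP}\Big(1-\frac1p\Big).
\]
\end{thmri}

Next we record the bound for incomplete Kloosterman sums. A bar denotes the
inverse modulo the denominator of the fraction in which it appears.

\begin{lemw}
Let $q$ be squarefree, let $Q$ and $R$ be coprime integers and let
$c\in\mathbb Z$. Then for any $\epsilon>0$,
\[
 \sum_{\substack{X\le A\le2X\\ \gcd(AQ+R,\,q)=1}}
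 e\Big(\frac{c\,\overline{(AQ+R)}}{q}\Big)
 \ \ll_\epsilon\ q^{1/2+\epsilon}+X\,\frac{\gcd(cQ,q)}{q}\,.
\]
\end{lemw}

\noindent For $Q=1$ this is the standard consequence of Weil's bound obtained
by completing the sum; see \cite[Chapters 11 and 12]{IK}. The second term
comes from the Ramanujan sum at frequency zero. In general, write $q=gq'$ with
$g=\gcd(Q,q)$. Modulo $g$, the number $AQ+R$ is a fixed unit. Modulo $q'$, it
is a unit times a translate of $A$. So the case $Q=1$ applies with modulus
$q'$, and $\gcd(c,q')/q'=\gcd(cQ,q)/q$.

The last lemma of this section is what allows us to use sieve moduli slightly
larger than $L^2$.

\begin{lem}\label{lem:average}
Let $Q$ and $R$ be coprime integers. Let $\mathcal D$ be a set of squarefree
integers in $[L^{3/2},L^{2+2\eta}]$ having no prime factor greater than $2L$.
For $d\in\mathcal D$, let $c_d\in\mathbb C$ and $a_d\in\mathbb Z$ satisfy
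$|c_d|\le1$ and $\gcd(a_dQ,d)\le L^{8\eta}$. Then
\[
 \sum_{X\le A\le2X}\ \Bigg|
 \sum_{\substack{d\in\mathcal D\\ \gcd(d,\,AQ+R)=1}}
 \frac{c_d}{d}\,e\Big(\frac{a_d\,\overline{(AQ+R)}}{d}\Big)\Bigg|
 \ \ll\ XL^{-1/10}.
\]
\end{lem}

\begin{proof}
For each $d\in\mathcal D$, multiply its prime factors together until the
product first reaches $L^{1/2}$. This fixes a factorisation $d=d_1d_2$ with
$L^{1/2}\le d_2\le2L^{3/2}$. Write the inner sum as
$\sum_{d_1}d_1^{-1}G_{d_1}(A)$ by collecting the terms with a given $d_1$.

Fix $d_1$ and expand $\sum_A|G_{d_1}(A)|^2$. A pair $d=d_1d_2$, $d'=d_1d_2'$
contributes at most $1/(d_2d_2')$ times the modulus of the sum in Lemma W,
with
\[
 q=d_1\operatorname{lcm}(d_2,d_2')\le2L^{7/2+2\eta}
 \qquad\text{and}\qquad c=a_d\,\frac qd-a_{d'}\,\frac q{d'}\,.
\]
Note that $q$ is squarefree. A prime that divides $d_2$ but not $d_2'$ divides
$q/d'$ but not $q/d$. It can therefore divide $cQ$ only if it divides $a_dQ$.
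The same holds with $d$ and $d'$ interchanged, and so
\[
 \frac{\gcd(cQ,q)}{q}\ \le\ L^{16\eta}\,\frac{\gcd(d_2,d_2')^2}{d_2d_2'}\,.
\]
On grouping the pairs according to $g=\gcd(d_2,d_2')$, we find that
\[
 \sum_{d_2,d_2'\ge L^{1/2}}\frac{\gcd(d_2,d_2')^2}{(d_2d_2')^2}
 \ \ll\ \sum_{g\ge1}\frac1{g^2}\min\Big(1,\frac{g^2}{L}\Big)\ \ll\ L^{-1/2}.
\]
Thus Lemma W gives
\[
 \sum_A|G_{d_1}(A)|^2\ \ll\ L^{7/4+2\eta}+XL^{-1/2+16\eta}
 \ \ll\ XL^{-1/4+6\eta}.
\]
By the Cauchy--Schwarz inequality,
$\sum_A|G_{d_1}(A)|\ll XL^{-1/8+3\eta}$. The sum over $d_1$ costs a factor
$O(\log L)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof-main}

For $Q\in\mathbb N$, let $s(Q)$ be the largest divisor of $Q$ composed of
primes not exceeding $2L$. A pair $(Q,R)$ of coprime integers with $Q\ge1$ and
$R\ge0$ is called \emph{admissible} if
\begin{itemize}
\item[(i)] $Q$ has no prime factor $p\le z$;
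\item[(ii)] $s(Q)\le L^\eta$;
\item[(iii)] $uQ+vR\notin\cM_L$ for all $(u,v)\in\cU$.
\end{itemize}
The pair $(1,0)$ is admissible, since $4K<L$. The \emph{successors} of $(Q,R)$
are the pairs $(AQ+R,Q)$ with $A$ an integer in $[X,2X]$. They are again
coprime.

We first show that an infinite chain of admissible successors gives a point
of $\Bad_L(K)$. Suppose that $\xi=[0;A_1,A_2,\dots]$ has all its partial
quotients in $[X,2X]$, and that $(Q_k,Q_{k-1})$ is admissible for every
$k\ge0$. Then $\xi<1/X<1/(2L)$. Assume that some $N\in\mathbb N$ has a divisor
$m\in(L,2L]$ and satisfies $N|N\xi-P|<K$, and apply Lemma \ref{lem:worley}.
Condition (iii) forces $uv=0$. Hence $(N,P)=t\,(Q_j,P_j)$ for some $j\ge0$ and
$t\in\mathbb N$. By (ii), $\gcd(m,Q_j)\le L^\eta$, and so $t\ge L^{1-\eta}$.
But then
\[
 N|N\xi-P|=t^2Q_j|Q_j\xi-P_j|\ \ge\ \frac{t^2}{A_{j+1}+2}
 \ \ge\ \frac{L^{2\eta}}3\ >\ K,
\]
a contradiction. Therefore $\xi\in\Bad_L(K)$.

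Put $T:=\lceil X\exp(-\sqrt{\log L})\rceil$. Call an admissible pair
\emph{fertile} if it has at least $2T$ admissible successors. The theorem
rests on two claims.

\begin{itemize}
\item[(I)] The pair $(1,0)$ is fertile.
\item[(II)] Among the admissible successors of any admissible pair, at most
$T$ fail to be fertile.
\end{itemize}

\noindent Grant these for now. Every fertile pair then has at least $T$
fertile successors. Starting from $(1,0)$, keep exactly $T$ of them at each
step. This produces a Cantor subset of $\Bad_L(K)$. It carries a probability
measure giving mass $T^{-k}$ to each retained continued fraction cylinder of
level $k$. These cylinders do not overlap, and each has length at least
$(2Q_k^2)^{-1}\ge\frac12(3X)^{-2k}$. An interval shorter than
$\frac12(3X)^{-2k}$ therefore has mass at most $2T^{-k}$. By the mass
distribution principle \cite[Chapter 4]{Fal},
\[
 \dim\Bad_L(K)\ \ge\ \frac{\log T}{2\log(3X)}
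 \ \ge\ \frac12-\frac1{\sqrt{\log L}}\,.
\]
It remains to prove (I) and (II).

\subsection*{Securing conditions (i) and (iii)}

Let $(Q,R)$ be admissible. For a prime $p\le w$, let $\Omega_p$ consist of the
class of $A$ modulo $p$ for which $p\mid AQ+R$. For a prime $w<p\le z$, let
$\Omega_p$ consist of the classes for which $p$ divides $AQ+R$ or one of the
numbers
\[
 N_{u,v}(A):=u(AQ+R)+vQ\qquad\big((u,v)\in\cU\big).
\]
No prime $p\le z$ divides $Q$, and no prime $p>w$ divides $u$. Hence
$\nu(p)=1$ for $p\le w$ and $\nu(p)\le\kappa$ for $w<p\le z$, and Lemma
\ref{lem:brun} applies. We refer to the resulting $\cS$, $V$ and $\theta^\pm$
as those \emph{attached to} $(Q,R)$. If $A\in\cS$, then the successor
$(AQ+R,Q)$ satisfies (i). By \eqref{eq:sizes},
\begin{equation}\label{eq:V}
 V=L^{-o(1)}\qquad\text{and}\qquad T=o\Big(\frac{XV}{\log L}\Big).
\end{equation}

Let $Z$ be either $z$ or $L^{1/4}$. Let $\mathcal E(Z)$ be the set of
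$A\in\cS\cap[X,2X]$ such that $AQ+R$ has no prime factor $p\le Z$, but the
successor $(AQ+R,Q)$ violates (iii). We claim that
\begin{equation}\label{eq:lost}
 \#\,\mathcal E(Z)=o\Big(XV\,\frac{\log z}{\log Z}\Big).
\end{equation}

If $A\in\mathcal E(Z)$, then $m\mid N_{u,v}(A)$ for some $(u,v)\in\cU$ and
$m\in(L,2L]$. Since $A\in\cS$, the number $m$ has no prime factor in $(w,z]$.
By Theorem RI and Mertens' theorem, there are $O(L\log w/\log z)$ such $m$.

Fix $u$, $v$ and $m$. If the congruence $N_{u,v}(A)\equiv0\pmod m$ is soluble,
then it has $g:=\gcd(uQ,m)$ solutions modulo $m$, and $g\mid uR+vQ$. A prime
dividing both $g$ and $Q$ would divide $uR$, and hence $u$. This is excluded
by (i). Thus $g$ is coprime to $Q$. It follows that $g\mid u$, and then that
$g\mid v$. So there are at most $\gcd(u,v)$ solutions.

In each solution class, majorise the indicator of $\mathcal E(Z)$ by a product
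of two non-negative functions. The first is the upper function of Lemma
\ref{lem:brun} for the primes in $(w,z]$ alone. Its mean value is
$O(V\log w)$. The second is $\sum_{d\mid AQ+R}\lambda_d^+$, where the weights
come from Theorem RI for the primes in $(z,Z]$ that do not divide $mQ$. By
(ii), only $O(\log L)$ primes of $(z,Z]$ are omitted, so its mean value is
$O(\log z/\log Z)$. The moduli occurring in the two functions are coprime to
each other and to $m$. On expanding the product, we see that the class
contains
\[
 \ll\ \frac Xm\,V\log w\,\frac{\log z}{\log Z}+L^{\eta/2}Z^{2+\eta}
 \ \ll\ \frac XL\,V\log w\,\frac{\log z}{\log Z}
\]
elements of $\mathcal E(Z)$. Finally,
\[
 \sum_{(u,v)\in\cU}\gcd(u,v)\ \ll\ \sum_{g\le2\sqrt K}g\cdot\frac{K}{g^2}\log K
 \ \ll\ K(\log K)^2 .
\]
On summing over $u$, $v$ and $m$ and using \eqref{eq:sizes}, we obtain
\[
 \#\,\mathcal E(Z)\ \ll\ XV\,\frac{\log z}{\log Z}\cdot
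 \frac{K(\log K)^2(\log w)^2}{\log z}
 \ \ll\ XV\,\frac{\log z}{\log Z}\cdot\frac1{(\log\log L)^2}\,.
\]
This proves \eqref{eq:lost}.

For the rest of the proof, fix a smooth function $\phi:\mathbb R\to[0,1]$
that is supported in $[1,2]$ and is not identically zero. Put
$X_0:=X\int\phi$. For every residue class $b\bmod f$,
\begin{equation}\label{eq:class}
 \sum_{A\equiv b\ (f)}\phi(A/X)=\frac{X_0}{f}+O(1).
\end{equation}

\subsection*{Proof of (I)}

The successors of $(1,0)$ are the pairs $(A,1)$. We secure (ii) by
Chebyshev's method for finding large prime factors. Let $\cS$, $V$ and
$\theta^\pm$ be attached to $(1,0)$, and put $Y:=2XL^{-\eta}$. On using
$\theta^-$, \eqref{eq:V} and \eqref{eq:class}, we have
\begin{equation}\label{eq:cheb}
 \sum_{A\in\cS}\phi(A/X)\sum_{d\mid A}\Lambda(d)
 =\sum_{A\in\cS}\phi(A/X)\log A\ \ge\ (1+o(1))X_0V\log X,
\end{equation}
where $\Lambda$ is von Mangoldt's function. Only powers of primes greater than
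$z$ occur on the left. On using $\theta^+$ and \eqref{eq:class}, we see that
the terms with $d\le Y$ contribute at most
\[
 (1+o(1))X_0V\sum_{d\le Y}\frac{\Lambda(d)}d+O(YL^{\eta/2})
 =(1+o(1))X_0V\log Y .
\]
There are $O(X^{1/2})$ proper prime powers in $(Y,2X]$, and each divides at
most $L^\eta$ of the $A$. Their contribution is therefore $o(XV)$. So the
primes $d>Y$ contribute at least $(\eta+o(1))X_0V\log L$ to \eqref{eq:cheb}.

Each $A$ contributes at most $\log(2X)$. Hence $\gg XV$ elements of
$\cS\cap[X,2X]$ have a prime factor greater than $Y$. As $Y>2L$, these
elements satisfy $s(A)\le2X/Y=L^\eta$. By \eqref{eq:lost} with $Z=z$, all but
$o(XV)$ of them give admissible successors. Claim (I) now follows from
\eqref{eq:V}.

\subsection*{Proof of (II)}

Let $(Q,R)$ be admissible. For $A\in[X,2X]$ write $Q':=AQ+R$, so that the
successors of $(Q',Q)$ are the pairs $(BQ'+Q,Q')$. Let $\lambda_d$ be the
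lower weights of Theorem RI for the set of all primes in $(z,2L]$. They do not
depend on $A$, and they vanish for $d>(2L)^{2+\eta}$. Put
\[
 \psi_A(B):=\sum_{d\mid BQ'+Q}\lambda_d\,,\qquad
 W_A:=\sum_{\gcd(d,Q')=1}\frac{\lambda_d}{d}\,,
\]
and for each small class $b\bmod f$ let
\[
 E(A;f,b):=\sum_{B\equiv b\ (f)}\phi(B/X)\,\psi_A(B)-\frac{X_0}{f}\,W_A .
\]
We first show that these errors are small for most $A$.

Since $Q$ and $Q'$ are coprime, only those $d$ with $\gcd(d,Q')=1$ contribute
to $\psi_A$. Every such $d$ is coprime to $f$. The conditions
$B\equiv b\pmod f$ and $d\mid BQ'+Q$ thus define a single class modulo $df$.
Poisson summation gives
\[
 E(A;f,b)=\frac Xf\sum_{j\ne0}\ \sum_{\gcd(d,Q')=1}\frac{\lambda_d}{d}\,
 \widehat\phi\Big(\frac{jX}{df}\Big)\,
 e\Big(\frac{jb\,\overline d}{f}\Big)\,
 e\Big(\frac{-jQ\,\overline f\ \overline{Q'}}{d}\Big).
\]
If $d<L^{3/2}$ or $|j|>L^{7\eta}$, then $|j|X/(df)\ge L^\eta$. By the rapid
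decay of $\widehat\phi$, these terms contribute $O(1)$ in total.

For each remaining $j$, apply Lemma \ref{lem:average} with
\[
 c_d:=\lambda_d\,\widehat\phi\Big(\frac{jX}{df}\Big)\,
 e\Big(\frac{jb\,\overline d}{f}\Big)
 \qquad\text{and}\qquad a_d\,f\equiv-jQ\pmod d .
\]
Neither quantity depends on $A$. Also, since $d$ is squarefree, (ii) gives
$\gcd(a_dQ,d)\le|j|\,s(Q)\le L^{8\eta}$. On summing over $j$ and over all small
classes, we obtain
\[
 \sum_{X\le A\le2X}\ \sum_{b\bmod f}|E(A;f,b)|
 \ \ll\ L^{\eta/2}\cdot L^{7\eta}\cdot X^2L^{-1/10}
 \ =\ o\big(X^2L^{-2/25}\big).
\]
Consequently, with at most $XL^{-1/25}\le T$ exceptions, every $A$ satisfies
\begin{equation}\label{eq:goodA}
 \sum_{b\bmod f}|E(A;f,b)|\ \le\ XL^{-1/25}.
\end{equation}

Suppose that $A$ satisfies \eqref{eq:goodA} and that $(Q',Q)$ is admissible.
We show that $(Q',Q)$ is fertile. Let $\cS$, $V$ and $\theta^\pm$ be attached
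to $(Q',Q)$. By (ii), $Q'$ has $O(\log L)$ prime factors in $(z,2L]$. Theorem
RI therefore gives
\[
 W_A=\sum_d\frac{\lambda_d}{d}+O\Big(\frac{(\log L)^2}{z}\Big)
 \ \gg\ \frac{\log z}{\log L}\,.
\]
Let $\chi(B)$ be $1$ if $BQ'+Q$ has no prime factor in $(z,2L]$, and $0$
otherwise. Since $\psi_A\le\chi\le1$ and $\theta^+\ge\one_\cS\ge0$, we have
\[
 \one_\cS\,\chi\ \ge\ \theta^+\chi-(\theta^+-\one_\cS)
 \ \ge\ \theta^+\psi_A-(\theta^+-\theta^-).
\]
Multiply by $\phi(B/X)$ and sum over $B$. Recall that $\theta^+$ is a signed
sum of indicators of distinct small classes. So \eqref{eq:goodA} evaluates the
first term on the right, while Lemma \ref{lem:brun} and \eqref{eq:class} bound
the second. Together with \eqref{eq:V}, this gives
\[
 \sum_{B\in\cS}\phi(B/X)\chi(B)\ \ge\ (1+o(1))X_0VW_A
 -O\Big(XL^{-1/25}+\frac{XV}{(\log L)^2}\Big)
 \ \gg\ XV\,\frac{\log z}{\log L}\,.
\]
For each $B$ counted on the left, $BQ'+Q$ has no prime factor $p\le2L$. The
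corresponding successor of $(Q',Q)$ thus satisfies (i) and (ii). Now apply
\eqref{eq:lost} to $(Q',Q)$ with $Z=L^{1/4}$. It shows that only
$o(XV\log z/\log L)$ of these successors violate (iii). In view of
\eqref{eq:V}, at least $2T$ admissible successors remain, and so $(Q',Q)$ is
fertile. This proves (II), and with it Theorem \ref{thm:main}.

\end{document}
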